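\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\vt}{\vartheta}
\newcommand{\bU}{\bar U}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title{\bf Global solutions to a diffusion approximation radiation hydrodynamics model without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study the diffusion approximation model of radiation hydrodynamics on $\R^2$ and $\R^3$ near a constant equilibrium, without viscosity and with or without heat conduction. The radiative Euler equations are a special case. The vorticity is not damped at the linear level, and irrotational flows do not stay irrotational. We prove that every small choice of density, temperature, radiative intensity and potential velocity can be completed, by a divergence-free velocity of quadratic size, to the datum of a global classical solution. No symmetry is assumed, and for integrable data the solution decays like the heat kernel. These data form a stable manifold of infinite codimension, which contains every small solution satisfying a mild decay condition. Data at distance $\delta$ from the manifold have lifespan at least of order $1/\delta$. With viscosity $\mu$, solutions are global in a neighborhood of the manifold of width comparable to $\mu$, and the inviscid limit holds uniformly in time.

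\bigskip
\noindent\textbf{AMS Subject Classification:} 76N15; 76N10; 35Q31; 35B40; 35B42

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A hot gas exchanges energy and momentum with the radiation that it emits and absorbs. When the medium is grey and the radiation is nearly isotropic, the transfer equation for the photons may be replaced by a diffusion equation for their mean intensity $I$; see \cite{MM,WXY} for the derivation. For a monatomic ideal gas with density $\rho$, velocity $u$ and temperature $\theta$, this gives the diffusion approximation model
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla(\rho\theta)=\dv\mathbb T-\tfrac{\tau}{3}\nabla I,\\
&\tfrac32\rho(\partial_t\theta+u\cdot\nabla\theta)+\rho\theta\dv u-\kappa\Delta\theta+\sigma(b(\theta)-I)=\mathbb T:\nabla u+\tfrac{\tau}{3}u\cdot\nabla I,\\
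&\tau\partial_tI-a\Delta I=\sigma(b(\theta)-I),
\end{aligned}\right.
\end{equation}
where $\mathbb T=\mu(\nabla u+\nabla u^T+\lambda_0\dv u\,\mathbb I)$ is the viscous stress. We take $x\in\R^d$ with $d\in\{2,3\}$. The inverse light speed $\tau\ge0$, the heat conductivity $\kappa\ge0$, the radiative coefficients $\sigma,a>0$ and the ratio $\lambda_0\ge-1$ are fixed, while the viscosity $\mu\in[0,1]$ is a parameter. The emission law $b$ is smooth with $b'(1)>0$, the main example being $b(\theta)=\theta^4$. We consider the Cauchy problem near the equilibrium $(\rho,u,\theta,I)=(1,0,1,b(1))$.

For $\mu=\kappa=\tau=0$, the substitution $q=-a\nabla I$ turns \eqref{model} into the radiative Euler equations
\begin{equation}\label{radEuler}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)+\nabla(\rho\theta)=0,\\
&\tfrac32\rho(\partial_t\theta+u\cdot\nabla\theta)+\rho\theta\dv u+\dv q=0,\\
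&-a\nabla\dv q+\sigma q+a\sigma\nabla b(\theta)=0 .
\end{aligned}\right.
\end{equation}

We first recall what is known. For $\mu>0$ the small data problem is well understood. Jiang \cite{J} and Wang, Xie and Yang \cite{WXY} obtained global solutions and decay rates in $\R^3$. The paper \cite{WXY}, which is our starting point, also shows that radiation can take over the role of heat conduction, since its results persist for $\kappa=0$. Related results are in \cite{GZZ,JLN}. In these works the admissible size of the data depends on the viscosity, which is negligible in many applications of the model.

It is therefore natural to ask whether radiation can also replace viscosity. Without radiation an inviscid gas forms singularities from small data \cite{Sid}, and the expectation that radiation prevents this is discussed in \cite{ZZ}. In one space dimension the expectation is correct; see Kawashima, Nikkuni and Nishibata \cite{KNN} for \eqref{radEuler}, and Lattanzio, Plaza and Valdovinos \cite{LPV} for a model with parabolic radiation. In several dimensions, global solutions near a constant state have been obtained after adding friction to the momentum equation \cite{BDN}, or under spherical symmetry. The symmetric results are due to Zhao and Zhu \cite{ZZ} for \eqref{radEuler} in an annulus, and to Lu and Zhou \cite{LZ} for a heat-conducting gas. We know of no construction of global solutions tending to a constant state without such a modification or symmetry.

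There are two obstacles. First, the linearized inviscid system leaves the divergence-free part of the velocity unchanged, so the Shizuta--Kawashima condition \cite{SK} fails for $d\ge2$; compare \cite{LPV}. Second, one cannot remove this part by restricting to irrotational flows, as is done for the Euler--Poisson system \cite{Guo}. The vorticity equation contains the baroclinic source
\[
\rho^{-2}\,\nabla\rho\wedge\nabla\big(\rho\theta+\tfrac\tau3I\big),
\]
and the heat exchange that damps the sound waves also makes this source nonzero.

In this paper we find the class of data that replaces the irrotational ones. It consists of those data whose initial vorticity cancels exactly the vorticity produced during the whole future evolution.

\subsection{Main results}

Let $\PP$ be the projector onto divergence-free fields and $\QQ={\rm Id}-\PP$. We describe the perturbation by $U=(n,u,\vt,j)$, where
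\[
n=\log\rho,\qquad \vt=\frac{b(\theta)-b(1)}{b'(1)},\qquad j=\frac{I-b(1)}{b'(1)},
\]
and we identify $U$ with the pair $(W,v)$ given by
\[
W=(n,w,\vt,j),\qquad w=\QQ u,\qquad v=\PP u .
\]
We call $W$ the compressible part and $v$ the incompressible part. The initial datum is $U_0=(W_0,v_0)$. If $\tau=0$, the relation $j=(1-\frac a\sigma\Delta)^{-1}\vt$ is always imposed on the data.

We put $s=d/2$, write $\|\cdot\|_r$ for the norm of $\dot B^r_{2,1}(\R^d)$, and use the critical space
\[
X=\dot B^{s-1}_{2,1}\cap\dot B^{s+1}_{2,1}.
\]
It contains $H^3$ if $d=3$ and $H^3\cap L^1$ if $d=2$, and its elements are of class $C^1$. A \emph{solution} on an interval $J$ is a function $U\in C(J;X)$ that satisfies \eqref{model} and has $(\kappa\vt,\mu u)\in L^1_{\rm loc}(J;\dot B^{s+2}_{2,1})$. All the results hold for every $\kappa\ge0$ and $\tau\ge0$.

\begin{theorem}[Global existence]\label{T1}
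Let $\mu=0$. There are constants $\varepsilon_0,C_0>0$ and a map $\Phi$, defined for $\|W_0\|_X\le\varepsilon_0$ and with values in the divergence-free fields of $X$, with the following properties.
\begin{itemize}
\item[\rm(i)] The datum $(W_0,\Phi(W_0))$ generates a unique global solution. It satisfies $\|U(t)\|_X\to0$ as $t\to\infty$, and
\begin{equation}\label{mainest}
\sup_{t\ge0}\big(\|U(t)\|_X+t\|U(t)\|_{s+1}\big)+\int_0^\infty\big(\|U\|_{s+1}+\|\vt-j\|_s\big)\dd t\le C_0\|W_0\|_X .
\end{equation}
\item[\rm(ii)] One has $\|\Phi(W_0)\|_X\le C_0\|W_0\|_X^2$ and
\[
\|\Phi(W_0)-\Phi(W_0')\|_{s-1}\le C_0\big(\|W_0\|_X+\|W_0'\|_X\big)\|W_0-W_0'\|_{s-1}.
\]
\item[\rm(iii)] The graph $\MM=\{(W_0,\Phi(W_0)):\|W_0\|_X\le\varepsilon_0\}$ is locally invariant: if $U_0\in\MM$, then $U(t)\in\MM$ whenever $\|W(t)\|_X\le\varepsilon_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The map $\Phi$ commutes with the action of $O(d)$. Hence it vanishes on spherically symmetric data, and all small spherically symmetric solutions in $\R^d$ are global. In general $\Phi(W_0)\ne0$. By Proposition \ref{momentum}, small irrotational Schwartz data with $\int\rho_0u_0\dd x\ne0$ do not belong to $\MM$.
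\end{remark}

The solutions on $\MM$ decay as fast as those of the viscous system.

\begin{theorem}[Large time behavior]\label{T2}
Let $\mu=0$ and $S\ge s+1$. There is $\varepsilon(S)\in(0,\varepsilon_0]$ such that, if $\|W_0\|_X\le\varepsilon(S)$ and $W_0\in\dot B^{-s}_{2,\infty}\cap\dot B^S_{2,1}$, then the solution of Theorem \ref{T1} satisfies
\begin{align*}
\|\nabla^mU(t)\|_{L^2}&\le C(1+t)^{-\frac d4-\frac m2},&&0\le m\le S,\\
\|\nabla^m(b(\theta)-I)(t)\|_{L^2}&\le C(1+t)^{-\frac d4-\frac{m+1}2},&&0\le m\le S-1 .
\end{align*}
The additional norms of $W_0$ need not be small. They are finite if $W_0\in L^1\cap H^N$ with $N>S$.
\end{theorem}

Conversely, a much weaker decay of the incompressible part alone forces a solution to lie on $\MM$.

\begin{theorem}[Characterization of the decaying solutions]\label{T3}
Let $\mu=0$. There is $\varepsilon_1>0$ with the following property. Let $U\in C([0,\infty);X\cap L^2)$ be a global solution with $\sup_t\|U(t)\|_X\le\varepsilon_1$. Then $U_0\in\MM$ if and only if
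\begin{equation}\label{crit}
\lim_{t\to\infty}\|v(t)\|_{L^2}=0\qquad\text{and}\qquad\int_0^\infty\big(\|v\|_s^2+\|v\|_{s+1}^2\big)\dd t<\infty .
\end{equation}
For $d=3$, condition \eqref{crit} holds whenever
\begin{equation}\label{MN}
\sup_{t\ge0}\|U(t)\|_{L^2}^2+\int_0^\infty\|\nabla u\|_{H^2}^2\dd t<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{crit} follows from $\|v(t)\|_{H^3}=O(t^{-p})$ with any $p>1/2$. The bound \eqref{MN} is contained in the energy inequality of \cite[Theorem 1.1]{WXY}. So without viscosity that inequality can hold for small data only on $\MM$, a set of infinite codimension.
\end{remark}

The distance to $\MM$ also controls the other small solutions, both inviscid and viscous.

\begin{theorem}[Data near $\MM$ and the case of $\mu\ge0$]\label{T4}
There are $\varepsilon_2,C>0$, independent of $\mu\in[0,1]$, such that the following holds.
\begin{itemize}
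\item[\rm(i)] Let $T\in[1,\infty]$ be such that $T_\mu:=\min\{T,1/\mu\}$ is finite. Put
\[
\varepsilon=\|W_0\|_X+\|W_0\|_{s+3},\qquad\delta=\|v_0-\Phi(W_0)\|_X,
\]
and assume $\varepsilon+\delta T_\mu\le\varepsilon_2$. Then the solution $U$ of \eqref{model} exists on $[0,T)$. If $U^0$ is the inviscid solution with datum $(W_0,\Phi(W_0))$, then
\[
\sup_{0\le t<T}\|U(t)-U^0(t)\|_X\le C(\delta+\mu\varepsilon),\qquad\int_0^T\|U\|_{s+1}\dd t\le C(\varepsilon+\delta T_\mu).
\]
\item[\rm(ii)] If a global solution of \eqref{model} satisfies $\|U_0\|_X+\int_0^\infty\|v\|_{s+1}\dd t\le\varepsilon_2$, then
\[
\|v_0-\Phi(W_0)\|_{s-1}\le C\mu .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\mu=0$, part (i) gives a lifespan of at least $c/\delta$, which is at least $c\varepsilon^{-2}$ for irrotational data. For $\mu>0$ it gives global existence whenever $\delta\le c\mu$, with a smallness condition on $W_0$ that is independent of $\mu$, and an inviscid limit at rate $O(\mu)$ for all time. By part (ii), a distance $O(\mu)$ in $\dot B^{s-1}_{2,1}$ is also necessary for these uniform bounds.

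Results of this form are known for plasma models in which irrotational flows stay irrotational, so that $\Phi=0$. See Ionescu and Lie \cite{IL} for the lifespan, and Rousset and Sun \cite{RS} for the viscous problem. As in \cite{RS}, we perturb around a global solution whose size is independent of $\mu$.
\end{remark}

\begin{remark}
We do not determine what happens to an inviscid solution off $\MM$ after the time $c/\delta$. The theorems exclude neither blow-up nor a convergence to equilibrium slower than \eqref{crit}.
\end{remark}

The proof follows the Lyapunov--Perron method: we solve for $W$ forward from $t=0$ and for $v$ backward from $t=\infty$. For incompressible flows with an exponential dichotomy, this method was carried out by Lin and Zeng \cite{LZe}. Here there is no spectral gap, and we use two other facts. First, all the terms that exchange $W$ and $v$, apart from transport terms, are div--curl products, which lose no derivative. Second, the backward equation gives
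\[
\int_0^\infty\|v\|_{s+1}\dd t\lesssim\int_0^\infty t\,\|U\|_{s+1}^2\dd t ,
\]
and the right side is controlled by the product of two norms in \eqref{mainest}. For the compressible part we use hybrid Besov norms and a damped mode, in the manner of Crin-Barat and Danchin \cite{CD}. The role of the damped mode $\vt-j$ in this model was observed in \cite{WXY}.

\subsection{Notations}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constants $c,C$ may depend on the fixed coefficients and on regularity indices, but not on $\mu$ or on time. We put $\jt=1+t$ and $\Lambda=(-\Delta)^{1/2}$, and $\|\cdot\|$ and $(\cdot|\cdot)$ are the norm and the inner product of $L^2$. The dyadic blocks of $f$ are $f_k=\dot\Delta_kf$. With the integer $k_1\ge0$ fixed in Lemma \ref{high}, we set
\[
f^\ell=\sum_{k\le k_1}f_k,\quad f^h=f-f^\ell,\quad\|f\|_r^\ell=\sum_{k\le k_1}2^{kr}\|f_k\|,\quad\|f\|_r^h=\sum_{k>k_1}2^{kr}\|f_k\| .
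\]
The letter $\psi$ stands for any smooth function with $\psi(0)=0$.

Section 2 splits the system and states the main estimates. Section 3 proves them, together with Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4, and Theorem \ref{T4} in Section 5. The Appendix lists the inequalities in Besov spaces that we use.

\section{Reformulations}

Set
\[
\alpha=ab'(1),\qquad\beta=\tfrac13\tau b'(1),\qquad\gamma=\sigma b'(1),\qquad\nu=(2+\lambda_0)\mu,\qquad\Xi=\vt-j .
\]
Near the equilibrium $\theta=\Theta(\vt)$, where $\Theta$ is smooth and $\Theta(0)=\Theta'(0)=1$. Let $h=e^{-n}/\Theta'(\vt)$. Given a function $\bU=(\bar n,\bar u,\bar\vt,\bar j)$, we mark with a bar the coefficients evaluated at $\bU$, and consider the linear systems
\begin{equation}\label{linW}
\left\{\begin{aligned}
&\partial_tn+\bar u\cdot\nabla n+\dv w=F^1,\\
&\partial_tw+\QQ\big[\bar u\cdot\nabla w+\bar\Theta\nabla n+\bar\Theta'\nabla\vt+\beta e^{-\bar n}\nabla j-\nu e^{-\bar n}\Delta w\big]=F^2,\\
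&\tfrac32(\partial_t\vt+\bar u\cdot\nabla\vt)+(\bar\Theta/\bar\Theta')\dv w-\kappa e^{-\bar n}\Delta\vt+\gamma\bar h\,\Xi-\beta\bar h\,\bar u\cdot\nabla j=F^3,\\
&3\beta\partial_tj-\alpha\Delta j-\gamma\Xi=0,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{linv}
\partial_tv+\PP\big[\bar u\cdot\nabla v-\mu e^{-\bar n}\Delta v\big]=G,
\end{equation}
where $w,F^2$ are gradients and $v,G$ are divergence-free. We abbreviate \eqref{linW}--\eqref{linv} as $\LL(\bU)U=(F,G)$. Since $\dv\mathbb T=\mu\Delta v+\nu\Delta w$ and $u\cdot\nabla w=\nabla(u\cdot w)-\sum_iw^i\nabla u^i$, system \eqref{model} is equivalent to
\begin{equation}\label{nonlin}
\LL(U)U=N(U):=(F(U),G(U)),
\end{equation}
with $F^1(U)=0$ and
\begin{equation}\label{sources}
\begin{aligned}
F^2(U)&=\QQ\big[-u\cdot\nabla v+\mu(e^{-n}-1)\Delta v\big],\\
F^3(U)&=h\big(\kappa\Theta''|\nabla\vt|^2+\mathbb T:\nabla u\big),\\
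G(U)&=\PP\Big[\sum_iw^i\nabla u^i-(\Theta-1)\nabla n-(e^{-n}-1)\nabla(\beta j-\nu\dv w)\Big].
\end{aligned}
\end{equation}
Because $\vt$ is an affine function of $b(\theta)$, the radiation equation is linear and no undifferentiated term $\vt^2$ appears.

Let $\mathcal B(\bU)W$ be the left side of \eqref{linW} minus its value for $\bU=0$. Up to an application of $\QQ$, it is a sum of terms
\begin{equation}\label{Bterms}
\psi(\bU)\nabla g\quad\text{with }g=W\text{ or }g=\nabla(\kappa\vt,\mu w),\qquad\text{and}\qquad\psi(\bU)\Xi .
\end{equation}

We next define the norms. For $S\in\{s-1,s+1\}$ put
\[
|f|_S=\|f\|^\ell_{s-1}+\|f\|^h_S,\qquad
D_S(W)=\|W\|^\ell_{s+1}+\|\Xi\|^\ell_s+\|W\|^h_S+\|(\kappa\vt,\mu w)\|^h_{S+1}.
\]
Thus $|f|_{s-1}=\|f\|_{s-1}$ and $|f|_{s+1}\approx\|f\|_X$. We also put
\begin{gather*}
D(W)=D_{s+1}(W)\approx\|W\|_{s+1}+\|\Xi\|_s+\|(\kappa\vt,\mu w)\|_{s+2},\\
D(U)=D(W)+\|v\|_{s+1}+\mu\|v\|_{s+2}.
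\end{gather*}
On a time interval $J$ we use
\begin{align*}
\|U\|_{E(J)}&=\sup_J\|U\|_X+\int_J\big(D(U)+\|\partial_t\vt\|_{L^\infty}\big)\dd t,\\
[U]_S&=\sup_J|U|_S+\int_J\big(D_S(W)+\mu\|v\|_{s+1}+\mu\|v\|^h_{S+1}\big)\dd t,
\end{align*}
and we write $E=E([0,\infty))$. Note that $[U]_{s-1}\lesssim[U]_{s+1}\lesssim\|U\|_{E(J)}$.

\begin{proposition}[Local existence]\label{local}
There is $\varepsilon_*>0$ such that, for $\mu\in[0,1]$ and $\|U_0\|_X\le\varepsilon_*$, there is a solution on $[0,1]$ with $\|U\|_{E([0,1])}\lesssim\|U_0\|_X$. Two solutions with the same datum coincide as long as one of them satisfies $\|U(t)\|_X\le\varepsilon_*$.
\end{proposition}

For the global problem we need time weights. Let $Z$ be one of the spaces $\dot B^{s-1}_{2,1}$, $L^2$, $\dot B^{-s}_{2,\infty}$, and let $r_Z\in\{s-1,0,-s\}$ be its regularity index. For $S\ge s+1$ put $p=(S-r_Z)/2\ge1$ and
\begin{equation}\label{Y}
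Y(U)=\sup_{t\ge0}\Big\{\|U(t)\|_Z+\jt^p\Big(\|U(t)\|_S+\|\Xi(t)\|_{S-1}+\kappa\int_t^{t+1}\|\vt\|_{S+1}\dd t'\Big)\Big\}.
\end{equation}
We write $Y(W)$ and $Y(v)$ for the contributions of the two parts. The norm with $Z=\dot B^{s-1}_{2,1}$, $S=s+1$ and $p=1$ is called $Y_0$.

\begin{proposition}[A priori estimates]\label{apriori}
Let $\mu=0$, and let $\eta>0$ be small, depending on $S$. Suppose that $\|W_0\|_X\le\eta$ and $\|\bU\|_E+Y_0(\bU)\le\eta$. Then the forward--backward problem
\begin{equation}\label{FB}
\LL(\bU)U=N(\bU),\qquad W(0)=W_0,\qquad\lim_{t\to\infty}\|v(t)\|_{s-1}=0
\end{equation}
has a unique solution with $\|U\|_E<\infty$, and
\begin{gather}
\|U\|_E\lesssim\|W_0\|_X+\eta^2,\label{apE}\\
Y(W)\lesssim\|W_0\|_Z+\|W_0\|_S+\eta Y(\bU),\qquad Y(v)\lesssim\eta Y(\bU).\label{apY}
\end{gather}
\end{proposition}

\section{Global existence and uniqueness}

Throughout this section $\sup_t\|\bU\|_X\le\eta_0$, where $\eta_0$ is a small constant. We apply $\dot\Delta_k$ to \eqref{linW} and write the resulting source as $\mathfrak f_k=F_k+\mathfrak r_k$, in the following way.
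\begin{itemize}
\item For $k>k_1$ we keep the variable coefficients on the left, except that $\gamma\bar h\Xi$ is replaced by $\gamma\Xi$. Then $\mathfrak r_k$ consists of the commutators $[\psi(\bU),\dot\Delta_k]\nabla g$, with $g$ as in \eqref{Bterms}, and of a term $\dot\Delta_k(\psi(\bU)\Xi)$.
\item For $k\le k_1$ we keep only the constant coefficients on the left. Then $\mathfrak r_k=-\dot\Delta_k(\mathcal B(\bU)W)$.
\end{itemize}
If $\beta=0$, the last equation of \eqref{linW} gives $|\hat j|\le|\hat\vt|$, so $j$ need not appear in the energy functionals.

\subsection{Estimates in the high-frequency regimes}

\begin{lemma}\label{high}
If $k_1$ is large and $\eta_0$ is small, then for $k>k_1$ there is $H_k\approx\|W_k\|$ with
\begin{equation}\label{highsq}
\ddt H_k^2+c\big(H_k^2+\|\nabla(\kappa\vt_k,\mu w_k)\|^2\big)\lesssim\|\partial_t\bar\vt\|_{L^\infty}H_k^2+\|\mathfrak f_k\|H_k .
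\end{equation}
\end{lemma}

\begin{proof}
We omit the index $k$. Let $\mathcal R$ denote any quantity bounded by a constant times
\[
\eta_0\big(\|W\|^2+\|\nabla j\|^2+\kappa\|\nabla\vt\|^2+\nu\|\nabla w\|^2\big)+\|\partial_t\bar\vt\|_{L^\infty}\|W\|^2+\|\mathfrak f\|\|W\| .
\]
Test the four equations with $\bar\Theta n$, $w$, $(\bar\Theta')^2\bar\Theta^{-1}\vt$ and $Mj$, where $M\ge1$. The projector disappears because $\QQ w=w$. The first order terms without $j$ are the transport terms and the pairs $\bar\Theta\dv(nw)$ and $\bar\Theta'\dv(\vt w)$. After integration by parts they contribute to $\mathcal R$. With
\[
\mathcal E=\int\Big(\bar\Theta n^2+|w|^2+\frac{3(\bar\Theta')^2}{2\bar\Theta}\vt^2+3\beta Mj^2\Big)\dd x
\]
we obtain
\begin{multline}\label{h1}
\frac12\mathcal E'+\gamma\|\vt\|^2+\kappa\|\nabla\vt\|^2+\nu\|\nabla w\|^2+M\big(\alpha\|\nabla j\|^2+\gamma\|j\|^2\big)\\
\le\beta\|\nabla j\|\|w\|+(M+1)\gamma\|\vt\|\|j\|+\mathcal R .
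\end{multline}
Let $\omega=\Lambda^{-1}\dv w$, so that $\|\omega\|=\|w\|$, and let $\mathcal K=(3\vt-n\,|\,\Lambda^{-1}\omega)$. In $\mathcal K'$ the factor $\Lambda^{-1}$ compensates one derivative, so the variable parts of all coefficients contribute to $\mathcal R$. Hence
\begin{align}
\mathcal K'&=-\|\omega\|^2-2\gamma(\Xi|\Lambda^{-1}\omega)-2\kappa(\Lambda\vt|\omega)+(3\vt-n\,|\,n+\vt+\beta j-\nu\Lambda\omega)+\mathcal R\notag\\
&\le-\tfrac12\|(n,w)\|^2+C_1\big(\gamma\|(\vt,j)\|^2+\kappa\|\nabla\vt\|^2+\nu\|\nabla w\|^2\big)+\mathcal R,\label{h2}
\end{align}
where $C_1$ is independent of $M$ and $k_1$.

Fix $\iota\le1/(4C_1)$ so small that $H^2:=\mathcal E+2\iota\mathcal K\approx\mathcal E$. Next choose $M$, and after it $k_1$, so large that
\[
\beta\|\nabla j\|\|w\|\le\frac\iota4\|w\|^2+\frac{M\alpha}4\|\nabla j\|^2,\qquad
(M+1)\gamma\|\vt\|\|j\|\le\frac\gamma4\|\vt\|^2+\frac{M\alpha}4\|\nabla j\|^2 .
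\]
Add $\iota$ times \eqref{h2} to \eqref{h1}. Finally take $\eta_0$ small enough to absorb the first part of $\mathcal R$. Since $\mu\le\nu\lesssim1$, this gives \eqref{highsq}.
\end{proof}

As $x^2+y^2\ge\frac12x(x+y)$, inequality \eqref{highsq} implies
\begin{equation}\label{highlin}
\ddt H_k+c\big(H_k+2^k\|(\kappa\vt_k,\mu w_k)\|\big)\lesssim\|\partial_t\bar\vt\|_{L^\infty}H_k+\|\mathfrak f_k\|,\qquad k>k_1 .
\end{equation}

\subsection{Estimates in the low- and medium-frequency regimes}

The radiation pressure $\beta\nabla j$ has no counterpart in the equation for $j$, and without viscosity it cannot be absorbed. We include it in the temperature variable. One explicit functional then covers all bounded frequencies.

\begin{lemma}\label{low}
For $k\le k_1$ there is $H_k\approx\|W_k\|$ with
\begin{gather}
\ddt H_k^2+c\big(4^kH_k^2+\|\Xi_k\|^2\big)\lesssim\|\mathfrak f_k\|H_k,\label{lowsq}\\
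\beta\ddt\|\Xi_k\|+c\|\Xi_k\|\lesssim2^k\|W_k\|+\|\mathfrak f_k\| .\label{lowXi}
\end{gather}
\end{lemma}

\begin{proof}
We work with Fourier transforms at a frequency of modulus $\varrho\le2^{k_1+2}$, and omit the hats and the index $k$. Put $z=\vt+\beta j$ and
\[
K=\kappa\varrho^2,\quad A=\alpha\varrho^2,\quad\gamma_1=\gamma(1+\beta),\quad B=\gamma_1+2\beta K,\quad P=K+\tfrac\gamma2 .
\]
Adding half of the fourth equation to the third, we find that, up to the sources in the first three equations,
\begin{gather*}
\partial_tn+\varrho\omega=0,\qquad\partial_t\omega-\varrho(n+z)+\nu\varrho^2\omega=0,\\
\tfrac32\partial_tz+\varrho\omega+Pz-\tfrac12(B-A)j=0,\qquad3\beta\partial_tj+(A+\gamma_1)j-\gamma z=0 .
\end{gather*}
Let $M_\varrho=(B+A)/(2\gamma)\approx1$ and $\mathcal E=|n|^2+|\omega|^2+\frac32|z|^2+3\beta M_\varrho|j|^2$. Then
\begin{gather*}
\tfrac12\partial_t\mathcal E+\nu\varrho^2|\omega|^2+\mathcal D\lesssim|\mathfrak f||W|,\\
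\mathcal D=P|z|^2-B\,{\rm Re}(z\overline j)+M_\varrho(A+\gamma_1)|j|^2 .
\end{gather*}
We have $\gamma B\le2P\gamma_1$, and therefore $B^2/(4P)\le B\gamma_1/(2\gamma)$. Also $z-\frac B{2P}j=\Xi+\frac KPj$. Completing the square gives
\[
\mathcal D\ge P\Big|\Xi+\frac KPj\Big|^2+\frac A2|j|^2\gtrsim|\Xi|^2+\varrho^2\big(|j|^2+|z|^2\big),
\]
where we used that $\varrho$ is bounded.

Next, $Pz-\frac12(B-A)j=K\vt+\frac12Aj+\frac12\gamma\Xi=O(\mathcal D^{1/2})$. For $\mathcal K=\varrho\,{\rm Re}((3z-n)\overline\omega)$ it follows that
\[
\partial_t\mathcal K\le-\tfrac12\varrho^2\big(|n|^2+|\omega|^2\big)+C\big(\mathcal D+\nu\varrho^2|\omega|^2+|\mathfrak f||W|\big).
\]
So \eqref{lowsq} holds for $H_k^2=\int(\mathcal E+\iota\mathcal K)\dd\xi$ with a small $\iota>0$. Finally, the third and fourth equations give
\[
3\beta\partial_t\Xi+\gamma(1+2\beta)\Xi=2\beta(\mathfrak f^3-\varrho\omega-K\vt)+Aj,
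\]
which implies \eqref{lowXi}.
\end{proof}

\subsection{Estimates of the linear problem}

\subsubsection{Estimates on the compressible part}

Let $\mathfrak d(W)$ be the dissipation at the level of $L^2$:
\[
\mathfrak d(W)^2=\sum_k\Big(\min\{4^k,1\}\|W_k\|^2+\|\Xi_k\|^2+\|\nabla(\kappa\vt_k,\mu w_k)\|^2\Big).
\]

\begin{lemma}\label{rem}
The remainders $\mathfrak r_k$ satisfy
\begin{align}
\sum_{k>k_1}2^{kS}\|\mathfrak r_k\|&\lesssim\|\bU\|_X\big(\|W\|_S+\|(\kappa\vt,\mu w)\|_{S+1}\big)+\|\bU\|_SD(W)\label{r1}
\end{align}
for $S\ge s+1$. Moreover,
\begin{gather}
\sum_{k\le k_1}2^{k(s-1)}\|\mathfrak r_k\|+\sum_{k>k_1}2^{kS}\|\mathfrak r_k\|\lesssim\|\bU\|_XD_S(W)\qquad\text{for }S=s\pm1,\label{r2}\\
\Big(\sum_k\|\mathfrak r_k\|^2\Big)^{1/2}\lesssim\big(\|\bU\|_s+\|\bU\|_{s+1}\big)\mathfrak d(W).\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{r1} follows from \eqref{com2} and \eqref{prod}, because $D(W)$ controls $\|\nabla g\|_{L^\infty}$ and $\|\Xi\|_{L^\infty}$. It gives the high-frequency part of \eqref{r2} for $S=s+1$.

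For the remaining estimates split $W=W^\ell+W^h$. By \eqref{prod}, the contribution of $W^\ell$ to the first sum in \eqref{r2} is at most $C\|\bU\|_{s-1}(\|W\|^\ell_{s+1}+\|\Xi\|^\ell_s)$. For $W^h$ write
\begin{equation}\label{ibp}
\psi\nabla g=\nabla(\psi g)-g\nabla\psi .
\end{equation}
The outer derivative is bounded on low frequencies, so this contribution is at most
\[
C\big(\|\bU\|_s+\|\bU\|_{s+1}\big)\big(\|W\|^h_{s-1}+\|(\kappa\vt,\mu w)\|^h_s\big).
\]
In the second sum with $S=s-1$, we use the case $S=s+1$ for $W^\ell$, and \eqref{com1} and \eqref{prod} for $W^h$. This proves \eqref{r2}.

In \eqref{r3}, the part $W^\ell$ contributes at most $C\|\bU\|_{L^\infty}\|(\nabla W^\ell,\Xi^\ell)\|$. For $W^h$ we use \eqref{ibp} when $k\le k_1$, and the second inequality of \eqref{com1} when $k>k_1$.
\end{proof}

\begin{proposition}\label{propW}
For $S=s\pm1$, solutions of \eqref{linW} on $J=[0,T]$ satisfy
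\begin{equation}\label{estW}
\sup_J|W|_S+\int_JD_S(W)\dd t\lesssim|W(0)|_S+\int_J\big(|F|_S+\|\partial_t\bar\vt\|_{L^\infty}|W|_S\big)\dd t,
\end{equation}
and
\begin{equation}\label{dtheta}
\|\partial_t\vt\|_{L^\infty}\lesssim D(W)+\|F^3\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lowsq}, $H_k'+c4^kH_k\lesssim\|\mathfrak f_k\|$ for $k\le k_1$. Integrate this inequality, \eqref{lowXi} and \eqref{highlin} in time, and sum them with the weights $2^{k(s-1)}$, $2^{ks}$ and $2^{kS}$ respectively. By \eqref{r2} the remainders are absorbed for small $\eta_0$. Estimate \eqref{dtheta} is read off the third equation of \eqref{linW}.
\end{proof}

\subsubsection{Estimates on the incompressible part}

\begin{proposition}\label{propv}
Let $J=[0,T]$ and $\|\bU\|_{E(J)}\le\eta_0$. For $r=s\pm1$, solutions of \eqref{linv} satisfy
\begin{equation}\label{estv}
\sup_J\|v\|_r+\mu\int_J\|v\|_{r+2}\dd t\lesssim\|v(0)\|_r+\int_J\|G\|_r\dd t .
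\end{equation}
If $\mu=0$, then for $r=s\pm1$, $S\ge s+1$ and $t\le T$ also
\begin{align}
\|v(t)\|_r&\lesssim\|v(T)\|_r+\int_t^T\|G\|_r\dd t',\label{back1}\\
\|v(t)\|_S&\lesssim\|v(T)\|_S+\int_t^T\big(\|G\|_S+\|v\|_{s+1}\|\bU\|_S\big)\dd t' .\label{back2}
\end{align}
\end{proposition}

\begin{proof}
Apply $\dot\Delta_k$ to \eqref{linv} and test with $v_k$. This gives
\begin{multline*}
\ddt\|v_k\|+c\mu4^k\|v_k\|\lesssim\|\nabla\bU\|_{L^\infty}(1+\mu2^k)\|v_k\|\\
+\|[\bar u,\dot\Delta_k]\cdot\nabla v\|+\mu\|[e^{-\bar n},\dot\Delta_k]\Delta v\|+\|G_k\| .
\end{multline*}
By Lemma \ref{commutator}, the first three terms on the right, summed with the weight $2^{kr}$, are at most
\[
C\|\bU\|_{s+1}\big(\|v\|_r+\mu\|v\|_{r+1}\big)\lesssim\|\bU\|_{s+1}\|v\|_r+\eta_0\mu\|v\|_{r+2}.
\]
Gronwall's lemma yields \eqref{estv}. For $\mu=0$ the same computation applies backward in time. It gives \eqref{back1}, and with \eqref{com2} it gives \eqref{back2}.
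\end{proof}

Combining the two propositions, we see that if $\|\bU\|_{E(J)}\le\eta_0$ and $\LL(\bU)U=(F,G)$, then
\begin{equation}\label{forward}
[U]_S\lesssim|U(0)|_S+\int_J|(F,G)|_S\dd t,\qquad S=s\pm1 .
\end{equation}

For data in $X$ and sources in $L^1(J;X)$, the linear problems are solved on bounded intervals by Friedrichs' mollification. This uses only the basic energy estimates above, Lemma \ref{commutator} and Gronwall's lemma. In the same way the solutions have the regularity $\dot B^S_{2,1}$, with $\kappa\vt\in L^1(J;\dot B^{S+1}_{2,1})$, when the data, coefficients and sources do. Moreover, the supremum in time can be taken before summing over the blocks. Therefore
\begin{equation}\label{CL}
\sum_k\big(2^{k(s-1)}+2^{k(s+1)}\big)\sup_J\|U_k\|\lesssim\|U(0)\|_X+\int_J\|(F,G)\|_X\dd t,
\end{equation}
and in particular $U\in C(J;X)$.

\subsection{Estimates of the nonlinear problem}

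\begin{lemma}\label{nonlinear}
Let $\|U\|_{E(J)},\|U'\|_{E(J)}\le\eta\le\eta_0$. Then
\begin{equation}\label{Ndiff}
\int_J|N(U)-N(U')|_S\dd t\lesssim\eta\,[U-U']_S,\qquad S=s\pm1 .
\end{equation}
In particular $\int_J\|N(U)\|_X\dd t\lesssim\eta^2$. For any $V$, and each of the three spaces $Z$,
\begin{equation}\label{Ldiff}
\begin{aligned}
\|(\LL(U)-\LL(U'))V\|_Z&\lesssim\|U-U'\|_ZD(V),\\
\|(\LL(U)-\LL(U'))V\|_X&\lesssim\|U-U'\|_X\big(D(V)+\|V\|_{s+3}\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We mark differences with a tilde, so that $\tilde U=U-U'$, and put $\mathsf D=D(U)+D(U')$. There are three kinds of terms in \eqref{sources}.

The inviscid terms of $F^2$ and $G$ are the div--curl products of Lemma \ref{divcurl}. Their differences are at most $C\mathsf D\|\tilde U\|_{s-1}$ in $\dot B^{s-1}_{2,1}$, and at most $C\mathsf D\|\tilde U\|_X$ in $\dot B^{s+1}_{2,1}$.

The viscous terms are $\nu\PP(\psi\nabla\dv w)$ and $\mu\QQ(\psi\Delta v)$. The first is again a div--curl product. For the second we use \eqref{prod} at the level $s-1$, and the identity $\dv(\psi\Delta v)=\nabla\psi\cdot\Delta v$ at the level $s+1$. The term $F^3$ is a smooth function of $U$ times $\kappa\nabla\vt\,\nabla\vt$ or $\mu\nabla u\,\nabla u$, and \eqref{prod} applies. The differences of these last two kinds of terms are bounded by a constant times
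\begin{align*}
&\mathsf D\|\tilde U\|_{s-1}+\eta\mu\|\tilde v\|_{s+1}+\|(U,U')\|_{s+1}\|(\kappa\tilde\vt,\mu\tilde u)\|_s&&\text{in }\dot B^{s-1}_{2,1},\\
&\mathsf D\|\tilde U\|_X+\|(U,U')\|_{s+1}\|(\kappa\tilde\vt,\mu\tilde u)\|_{s+2}&&\text{in }\dot B^{s+1}_{2,1}.
\end{align*}
Split the last factor in each line into low and high frequencies. We obtain
\[
|N(U)-N(U')|_S\lesssim\mathsf D\,|\tilde U|_S+\eta\big(\mu\|\tilde v\|_{s+1}+\|(\kappa\tilde\vt,\mu\tilde u)\|^h_{S+1}\big),
\]
and \eqref{Ndiff} follows by integration. Estimates \eqref{Ldiff} follow directly from Lemma \ref{products}.
\end{proof}

Suppose that $\LL(\bU)U=N(\bU)$ and $\LL(\bU')U'=N(\bU')$, and that the four functions have norm at most $\eta$ in $E(J)$. Then
\begin{equation}\label{diffeq}
\LL(\bU)(U-U')=N(\bU)-N(\bU')-\big(\LL(\bU)-\LL(\bU')\big)U',
\end{equation}
and by Lemma \ref{nonlinear} the right side is $O(\eta[\bU-\bU']_{s-1})$ in $L^1(J;\dot B^{s-1}_{2,1})$.

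\begin{proof}[Proof of Proposition \ref{local}]
On $J=[0,1]$ define $U^{(0)}=0$ and
\[
\LL(U^{(m)})U^{(m+1)}=N(U^{(m)}),\qquad U^{(m+1)}(0)=U_0 .
\]
Here $\int_J\|v\|_{s+1}\dd t\le\sup_J\|v\|_{s+1}$. So \eqref{forward}, \eqref{dtheta} and Lemma \ref{nonlinear} show that $\|U^{(m)}\|_{E(J)}\le\eta$ implies $\|U^{(m+1)}\|_{E(J)}\le C(\|U_0\|_X+\eta^2)$. The iterates are therefore bounded by $\eta=2C\|U_0\|_X$.

By \eqref{diffeq} and \eqref{forward} they form a Cauchy sequence for $[\,\cdot\,]_{s-1}$. By interpolation the limit solves \eqref{nonlin}. It inherits the bounds by Fatou's lemma and \eqref{dtheta}, and it is continuous in $X$ by \eqref{CL}. Any solution with a small datum has a small norm in $E(J)$ on a short interval $J$, so the same difference estimate gives uniqueness.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

Here $\mu=0$. The problems for $W$ and $v$ in \eqref{FB} are independent of each other. Put $y=Y(\bU)$. In proving \eqref{apY} we may assume that its right sides are finite.

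\medskip\noindent\emph{Step 1. The incompressible part.}
By Lemma \ref{divcurl},
\[
\|G(\bU)\|_Z\lesssim\|\bU\|_{s+1}\|\bU\|_Z,\qquad\|G(\bU)\|_S\lesssim\|\bU\|_{s+1}\|\bU\|_S .
\]
Solve \eqref{linv} backward from $v(T)=0$. By \eqref{back1} these solutions converge in $L^\infty(X)$ as $T\to\infty$, and the limit is the only solution that tends to zero in $\dot B^{s-1}_{2,1}$. The following bounds hold for every $T$, hence for the limit. First,
\[
\|v(t)\|_{s+1}\lesssim\int_t^\infty\|\bU\|_{s+1}^2\dd t'\lesssim\eta\int_t^\infty\frac{\|\bU\|_{s+1}}{\langle t'\rangle}\dd t' .
\]
By Fubini's theorem, $\int_0^\infty\|v\|_{s+1}\dd t\lesssim\eta^2$. Then \eqref{back2} gives $\|v(t)\|_S\lesssim\eta y\jt^{-p}$. Finally, equation \eqref{linv} gives
\begin{equation}\label{vZ}
\|v(t)\|_Z\le\int_t^\infty\|\partial_tv\|_Z\dd t'\lesssim y\int_t^\infty\big(\|\bU\|_{s+1}+\|v\|_{s+1}\big)\dd t' .
\end{equation}
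Thus $Y(v)\lesssim\eta y$, and in particular $Y_0(v)\lesssim\eta^2$. Together with Proposition \ref{propW} and Lemma \ref{nonlinear}, this proves \eqref{apE}. In particular $\int_0^\infty D(W)\dd t\lesssim\eta$.

In the next two steps, $Y(W)$ and $Y_0(W)$ are computed on an arbitrary bounded time interval, on which they are finite.

\medskip\noindent\emph{Step 2. Low frequencies of $W$.}
Let $\mathfrak f=F(\bU)-\mathcal B(\bU)W$. Since $r_Z+1<S$, we have $\|\nabla\bU\|_Z\lesssim y$. So \eqref{prod} gives
\begin{equation}\label{fZ}
\int_0^\infty\|\mathfrak f\|_Z\dd t\lesssim y\int_0^\infty\big(D(\bU)+D(W)\big)\dd t\lesssim\eta y .
\end{equation}
By interpolation,
\[
\|\bU\|_{L^\infty}\lesssim\|\bU\|_s\lesssim\eta\jt^{-1/2},\qquad\|\bU\|_{S-1}\lesssim y\jt^{\frac12-p}.
\]
Also $\|(\nabla W,\Xi)\|_{L^\infty}\lesssim Y_0(W)\jt^{-1}$. We use the last inequality of \eqref{prod}, after rewriting the term $\kappa\psi(\bU)\Delta\vt$ by \eqref{ibp}, and find
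\begin{align*}
\|\mathcal B(\bU)W\|^\ell_{S-1}&\lesssim\|\bU\|_{W^{1,\infty}}\big(\|W\|_S+\|\Xi\|_{S-1}\big)+\big(\|\bU\|_{S-1}+\|\bU\|_S\big)\|(\nabla W,\Xi)\|_{L^\infty},\\
\|F(\bU)\|_{S-1}&\lesssim\|\bU\|_{W^{1,\infty}}\|\bU\|_S+\|\bU\|_{S-1}\|\nabla\bU\|_{L^\infty}.
\end{align*}
Therefore
\begin{equation}\label{fS}
\|\mathfrak f(t)\|^\ell_{S-1}\lesssim\Gamma\jt^{-p-\frac12},\qquad\Gamma:=\eta y+\eta Y(W)+yY_0(W).
\end{equation}
By \eqref{lowsq}, for $k\le k_1$,
\[
\|W_k(t)\|\lesssim e^{-c4^kt}\|W_k(0)\|+\int_0^te^{-c4^k(t-t')}\|\mathfrak f_k\|\dd t' .
\]
This gives $\|W^\ell(t)\|_Z\lesssim\|W_0\|_Z+\eta y$. Moreover,
\[
\sum_{k\le k_1}4^{kp}e^{-c4^kt}\lesssim\jt^{-p},\qquad\sup_{k\le k_1}2^ke^{-c4^kt}\lesssim\jt^{-1/2}.
\]
Using \eqref{fZ} on $[0,t/2]$ and \eqref{fS} on $[t/2,t]$, we get
\begin{align*}
\|W(t)\|_S^\ell&\lesssim\jt^{-p}\big(\|W_0\|_Z+\eta y\big)+\Gamma\int_{t/2}^t\langle t-t'\rangle^{-\frac12}\langle t'\rangle^{-p-\frac12}\dd t'\\
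&\lesssim\jt^{-p}\big(\|W_0\|_Z+\Gamma\big).
\end{align*}
By \eqref{lowXi} and \eqref{fS}, the same bound holds for $\|\Xi(t)\|^\ell_{S-1}$.

\medskip\noindent\emph{Step 3. High frequencies of $W$.}
By Lemmas \ref{products} and \ref{divcurl}, $\|F(\bU)\|_S\lesssim\eta(\|\bU\|_S+\kappa\|\bar\vt\|_{S+1})$. Let $\mathcal H=\sum_{k>k_1}2^{kS}H_k$. Sum \eqref{highlin}, use \eqref{r1}, and absorb the high frequencies of $W$ in \eqref{r1}. The result is
\begin{gather*}
\mathcal H'+c\big(\mathcal H+\kappa\|\vt\|^h_{S+1}\big)\lesssim\|\partial_t\bar\vt\|_{L^\infty}\mathcal H+\varphi,\\
\varphi=\eta\big(\|W\|_S^\ell+\|\bU\|_S+\kappa\|\bar\vt\|_{S+1}\big)+\|\bU\|_SD(W).
\end{gather*}
We have $\int_0^\infty\|\partial_t\bar\vt\|_{L^\infty}\dd t\le\eta$ and $\int_t^{t+1}\varphi\dd t'\lesssim\Gamma\jt^{-p}$. Hence
\[
\mathcal H(t)+\kappa\int_t^{t+1}\|\vt\|^h_{S+1}\dd t'\lesssim\jt^{-p}\big(\|W_0\|_S+\Gamma\big).
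\]
This also controls the high frequencies of $W$ in $Z$ and of $\Xi$ in $\dot B^{S-1}_{2,1}$.

Steps 2 and 3 give
\[
Y(W)\lesssim\|W_0\|_Z+\|W_0\|_S+\eta y+\eta Y(W)+yY_0(W).
\]
Apply this first with $Y=Y_0$, where $y\le\eta$. The last two terms are absorbed, which proves \eqref{apY} for $Y_0$ and shows $Y_0(W)\lesssim\eta$. Inserting this bound in the general case proves \eqref{apY}. \qed

\subsection{Proof of Theorem \ref{T1}}

Let $U^{(0)}=0$, and let $U^{(m+1)}$ solve \eqref{FB} with $\bU=U^{(m)}$. By Proposition \ref{apriori},
\begin{equation}\label{iter}
\|U^{(m)}\|_E+Y_0(U^{(m)})\le\eta:=C\|W_0\|_X,\qquad Y_0(v^{(m)})\lesssim\eta^2
\end{equation}
for all $m$, provided that $C$ is large and $\varepsilon_0$ is small.

Consider \eqref{diffeq} on $[0,\infty)$ with $\|(v-v')(t)\|_{s-1}\to0$. Apply \eqref{estW} to the compressible part, and \eqref{back1} with $T\to\infty$ to the incompressible part. This gives
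\begin{equation}\label{contr}
\begin{aligned}
[U-U']_{s-1}&\lesssim\|(W-W')(0)\|_{s-1}+\eta\,[\bU-\bU']_{s-1},\\
\sup_{t\ge0}\|v-v'\|_{s-1}&\lesssim\eta\,[\bU-\bU']_{s-1}.
\end{aligned}
\end{equation}
So the iterates converge in $[\,\cdot\,]_{s-1}$. As in the proof of Proposition \ref{local}, the limit $U$ is a solution, and it satisfies \eqref{iter} up to a constant factor. We define $\Phi(W_0)=v(0)$.

The bounds \eqref{iter} give \eqref{mainest} and $\|\Phi(W_0)\|_X\lesssim\|W_0\|_X^2$. Each block $U_k(t)$ tends to zero by \eqref{mainest}, so $\|U(t)\|_X\to0$ by \eqref{CL} and dominated convergence. Uniqueness for the Cauchy problem follows from Proposition \ref{local}. The Lipschitz estimate in (ii) is \eqref{contr} with $\bU=U$ and $\bU'=U'$.

We record one more consequence of \eqref{contr}. If a global solution has a small norm in $E$, then $\partial_tv\in L^1(0,\infty;\dot B^{s-1}_{2,1})$. So $v(t)$ converges in $\dot B^{s-1}_{2,1}$, and the limit is zero because $\|v\|_{s+1}$ is integrable. Since \eqref{contr} involves no time weights, there is $\eta_1>0$, independent of $\varepsilon_0$, such that every global solution with $\mu=0$ satisfies
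\begin{equation}\label{unique}
\|U\|_E\le\eta_1\ \text{ and }\ \|W(0)\|_X\le\varepsilon_0\quad\Longrightarrow\quad U(0)\in\MM .
\end{equation}
We take $\varepsilon_0$ so small that the solutions constructed above have $\|U\|_E\le\eta_1$. Then (iii) follows by applying \eqref{unique} to $U(t+\cdot)$. \qed

\section{Decay rates}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{apY}, the iterates satisfy $Y(U^{(m+1)})\le C(\|W_0\|_Z+\|W_0\|_S)+C\eta Y(U^{(m)})$, where $C$ depends on $S$. If $\|W_0\|_X\le\varepsilon(S)$, then $C\eta\le\frac12$. By Fatou's lemma the solution on $\MM$ satisfies
\begin{equation}\label{Yfinal}
Y(U)\lesssim\|W_0\|_Z+\|W_0\|_S
\end{equation}
for each of the three spaces $Z$.

Take $Z=\dot B^{-s}_{2,\infty}$, so that $p=(S+s)/2$. Interpolation between $Z$ and $\dot B^S_{2,1}$ gives $\|U(t)\|_r\lesssim\jt^{-(r+s)/2}$ for $-s<r\le S$. This is the first assertion.

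For the second, \eqref{Yfinal} gives $\|\Xi\|_{S-1}\lesssim\jt^{-(S+s)/2}$. By \eqref{ibp},
\[
\|\mathfrak f^\ell\|+\|\Xi^h\|\lesssim\|\nabla U\|+\|U\|\|\Xi\|_{L^\infty}\lesssim\jt^{-(s+1)/2}.
\]
So \eqref{lowXi} yields $\|\Xi\|\lesssim\jt^{-(s+1)/2}$. We interpolate between these two bounds and recall that $b(\theta)-I=b'(1)\Xi$. \qed

\medskip
The decay implies an explicit constraint on the data, which shows that $\Phi$ is not zero.

\begin{proposition}\label{momentum}
Under the assumptions of Theorem \ref{T2}, if $\rho_0u_0\in L^1$, then $\int\rho_0u_0\dd x=0$.
\end{proposition}

\begin{proof}
The momentum equation gives $\partial_t\PP(\rho u)=-\PP\dv(\rho u\otimes u)$. For small $\varrho$ and $T=\varrho^{-4}$, Theorem \ref{T2} implies
\[
\big\|\widehat{\PP(\rho_0u_0)}\big\|_{L^2(|\xi|\le\varrho)}\lesssim\|u(T)\|+\varrho^{s+1}\int_0^T\|u\|^2\dd t\lesssim\varrho^{2s}+\varrho^{s+1}|\log\varrho|=o(\varrho^s).
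\]
The Fourier transform of $\rho_0u_0$ is continuous, so the left side equals $\big(c_d\big|\int\rho_0u_0\dd x\big|+o(1)\big)\varrho^s$ with $c_d>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Suppose that $U_0\in\MM$. By \eqref{Yfinal} and \eqref{vZ} with $Z=L^2$, the solution is bounded in $L^2$ and $\|v(t)\|\to0$. The integral in \eqref{crit} is finite by \eqref{mainest}, since $\|v\|_s^2\lesssim\|v\|_{s-1}\|v\|_{s+1}$.

Now assume \eqref{crit}. We cannot use \eqref{unique} directly, because $\|v\|_{s+1}$ is not known to be integrable. Instead we compare solutions in $L^2$, where the self-advection of $v$ is conservative.

\medskip\noindent\emph{Step 1. The dissipation of $W$ is integrable.}
Put $\zeta_0=\|v\|_s^2+\|v\|_{s+1}^2$. By Lemmas \ref{products} and \ref{divcurl}, and since $\|w\|_s^2+\|w\|_{s+1}^2\lesssim\varepsilon_1D(W)$,
\[
\|F^2(U)\|_X\lesssim\|u\|_s\|v\|_s+\|u\|_{s+1}\|v\|_{s+1}\lesssim\zeta_0+\varepsilon_1D(W),\qquad\|F^3(U)\|_X\lesssim\varepsilon_1D(W).
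\]
Also $\|\partial_t\vt\|_{L^\infty}\lesssim D(W)$ by \eqref{dtheta}. Proposition \ref{propW} requires only that $\sup_t\|\bU\|_X$ be small. With $\bU=U$ it gives
\[
\int_0^\infty D(W)\dd t\lesssim\varepsilon_1+\int_0^\infty\zeta_0\dd t<\infty .
\]

\medskip\noindent\emph{Step 2. The solution lies on $\MM$ at a late time.}
Choose $t_0$ with $\int_{t_0}^\infty(\zeta_0+D(W))\dd t\le\varepsilon_1$. Let $U^0$ be the solution on $[t_0,\infty)$ with $U^0(t_0)=(W(t_0),\Phi(W(t_0)))$. It is bounded in $L^2$, and $\|v^0(t)\|\to0$. Put $\tilde U=U-U^0$ and $\zeta=\zeta_0+D(W)+D(U^0)$. Then
\[
\int_{t_0}^\infty\zeta\dd t\lesssim\varepsilon_1,\qquad\|(U,U^0)\|_s^2+\|(U,U^0)\|_{s+1}^2\lesssim\zeta .
\]

The function $\tilde W$ solves \eqref{linW} with $\bU=U$, with $\tilde W(t_0)=0$, and with the source given by \eqref{diffeq}. In this source write
\[
u\cdot\nabla v-u^0\cdot\nabla v^0=\tilde v\cdot\nabla\tilde v+(u^0+\tilde w)\cdot\nabla\tilde v+\tilde u\cdot\nabla v^0 .
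\]
Let $\mathfrak d=\mathfrak d(\tilde W)$. By Lemma \ref{divcurl} and \eqref{Ldiff} with $Z=L^2$, all the source terms other than $\QQ(\tilde v\cdot\nabla\tilde v)$ are $O(\zeta\|\tilde U\|+\zeta^{1/2}\mathfrak d)$ in $L^2$. The part $\zeta^{1/2}\mathfrak d$ comes from $F^3$. By \eqref{r3}, the remainders $\mathfrak r_k$ obey the same bound. For the remaining term we use $\tilde v\cdot\nabla\tilde v=\dv(\tilde v\otimes\tilde v)$ at low frequencies:
\[
\sum_k\|(\tilde v\cdot\nabla\tilde v)_k\|\,\|\tilde W_k\|\lesssim\big(\|\tilde v\otimes\tilde v\|+\|\tilde v\cdot\nabla\tilde v\|\big)\mathfrak d\lesssim\zeta^{1/2}\|\tilde v\|\,\mathfrak d .
\]
Sum \eqref{highsq} and \eqref{lowsq} over $k$. The dissipation is at least $c\mathfrak d^2$, so Young's inequality gives
\begin{equation}\label{L2W}
\ddt\sum_kH_k^2\lesssim\zeta\|\tilde U\|^2,\qquad\text{where }\sum_kH_k^2\approx\|\tilde W\|^2 .
\end{equation}

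The incompressible part satisfies
\[
\partial_t\tilde v+\PP(u\cdot\nabla\tilde v)=G(U)-G(U^0)-\PP(\tilde u\cdot\nabla v^0).
\]
In $G$ we write the difference of the terms $w^i\nabla u^i$ as $w^i\nabla\tilde u^i+\tilde w^i\nabla(u^0)^i$. The other terms of $G$ involve only the compressible parts. By Lemma \ref{divcurl}, the right side is therefore $O(\zeta\|\tilde U\|)$ in $L^2$. Since $\|\dv u\|_{L^\infty}\lesssim\zeta$, we obtain
\begin{equation}\label{L2v}
\Big|\ddt\|\tilde v\|^2\Big|\lesssim\zeta\|\tilde U\|^2 .
\end{equation}

The function $\|\tilde v\|$ is bounded and tends to zero. By \eqref{L2W} and Gronwall's lemma, $\|\tilde W\|$ is bounded too. Integrate \eqref{L2W} from $t_0$ and \eqref{L2v} from $\infty$. This gives
\[
\sup_{t\ge t_0}\|\tilde U\|^2\lesssim\varepsilon_1\sup_{t\ge t_0}\|\tilde U\|^2 .
\]
For small $\varepsilon_1$ we conclude that $\tilde U=0$. Hence $U(t_0)\in\MM$.

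\medskip\noindent\emph{Step 3. Return to $t=0$.}
Suppose that $U(t')\in\MM$, and let $t=\max\{t'-1,0\}$. By Proposition \ref{local} on $[t,t']$ and by \eqref{iter} on $[t',\infty)$, we have $\|U\|_{E([t,\infty))}\le C\varepsilon_1$, with $C$ independent of $t'$. So $U(t)\in\MM$ by \eqref{unique}. After finitely many steps we reach $U_0\in\MM$.

\medskip
Finally, let $d=3$ and assume \eqref{MN}. Then $\zeta_0\lesssim\|\nabla u\|_{H^2}^2$ is integrable, so Step 1 applies. By \eqref{linv} and \eqref{sources},
\[
\|\partial_tv\|\lesssim\|u\|_s\|\nabla u\|+\|U\|D(W),
\]
and the right side is integrable. Thus $v(t)$ converges in $L^2$. The limit is zero because $\|\nabla v\|^2$ is integrable. This proves \eqref{crit}. \qed

\section{Lifespan and the inviscid limit}

In this section $\LL$, $N$ and the norms are those belonging to the given $\mu\in[0,1]$. By \eqref{dtheta}, every solution that is small in $X$ satisfies
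\begin{equation}\label{Ebound}
\|U\|_{E(J)}\lesssim[U]_{s+1}+\int_J\|v\|_{s+1}\dd t .
\end{equation}
The viscous and inviscid forms of \eqref{nonlin} differ by a term $\mathcal V(U)$, which consists of the projections of $e^{-n}\dv\mathbb T$ and of $h\,\mathbb T:\nabla u$. By \eqref{prod},
\begin{equation}\label{visc}
\|\mathcal V(U)\|_{s-1}\lesssim\mu\|u\|_{s+1},\qquad\|\mathcal V(U)\|_X\lesssim\mu\big(\|u\|_{s+1}+\|u\|_{s+3}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Estimate \eqref{Yfinal} with $Z=\dot B^{s-1}_{2,1}$ and $S=s+3$ gives $\|U^0(t)\|_{s+3}\lesssim\varepsilon\jt^{-2}$. Hence
\[
\|U^0\|_E+\int_0^\infty\|U^0\|_{s+3}\dd t\lesssim\varepsilon,\qquad\int_0^\infty\|\mathcal V(U^0)\|_X\dd t\lesssim\mu\varepsilon .
\]
Fix a small $\eta_2\le\min\{\eta_0,\varepsilon_*\}$. Let $J=[0,t]\subset[0,T)$ be an interval on which $U$ exists and $\|U\|_{E(J)}\le\eta_2$. The difference $\tilde U=U-U^0$ satisfies
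\[
\LL(U)\tilde U=N(U)-N(U^0)-\big(\LL(U)-\LL(U^0)\big)U^0+\mathcal V(U^0).
\]
By \eqref{forward} and Lemma \ref{nonlinear},
\[
[\tilde U]_{s+1}\lesssim\delta+\mu\varepsilon+(\eta_2+\varepsilon)[\tilde U]_{s+1}.
\]
So $[\tilde U]_{s+1}\lesssim\delta+\mu\varepsilon$. This norm controls both $\sup_J\|\tilde v\|_{s+1}$ and $\mu\int_J\|\tilde v\|_{s+1}\dd t$, and therefore
\[
\int_J\|\tilde v\|_{s+1}\dd t\lesssim T_\mu(\delta+\mu\varepsilon)\le\delta T_\mu+\varepsilon .
\]
By \eqref{Ebound} and $T_\mu\ge1$, we get $\|U\|_{E(J)}\le C(\varepsilon+\delta T_\mu)\le\eta_2/2$ if $\varepsilon_2$ is small. Proposition \ref{local} and a continuity argument extend the solution and these bounds to $[0,T)$.

(ii) As long as $\|U\|_{E([0,t])}\le\eta_2$, estimates \eqref{forward} and \eqref{Ndiff} give $[U]_{s+1}\lesssim\|U_0\|_X$. Then $\|U\|_{E([0,t])}\lesssim\varepsilon_2$ by \eqref{Ebound}. By continuity, $\|U\|_E\lesssim\varepsilon_2$. The argument preceding \eqref{unique} shows that $\|v(t)\|_{s-1}\to0$.

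By \eqref{visc}, $U$ solves the inviscid system up to an error of size $O(\mu\varepsilon_2)$ in $L^1(0,\infty;\dot B^{s-1}_{2,1})$. Compare it with the inviscid solution $U^0$ on $\MM$ that has the same $W_0$. The proof of \eqref{contr}, with this error added to the source, gives
\[
[U-U^0]_{s-1}\lesssim\varepsilon_2[U-U^0]_{s-1}+\mu\varepsilon_2
\]
in the norms belonging to $\mu=0$. Absorbing the first term and evaluating at $t=0$ proves the assertion.
\end{proof}

\section{Appendix}

Let $(\dot\Delta_k)_{k\in\mathbb Z}$ be a radial homogeneous Littlewood--Paley decomposition. The norm of $\dot B^r_{2,q}$ is the $\ell^q$ norm of the sequence $2^{kr}\|\dot\Delta_kf\|$. Spaces with $r>s$ occur only in intersection with a space of index at most $s$, so no polynomials have to be factored out. The projectors $\PP$ and $\QQ$ are bounded on all these spaces. Moreover $\dot B^s_{2,1}\subset L^\infty$ and $L^1\subset\dot B^{-s}_{2,\infty}$.

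The next two lemmas are standard; see \cite[Chapter 2]{BCD}, in particular Lemma 2.100 and the remarks after it for the commutators. As before, $Z$ is one of $\dot B^{s-1}_{2,1}$, $L^2$ and $\dot B^{-s}_{2,\infty}$.

\begin{lemma}\label{products}
For $r>0$,
\begin{equation}\label{prod}
\|fg\|_Z\lesssim\|f\|_Z\|g\|_s,\qquad\|fg\|_r\lesssim\|f\|_{L^\infty}\|g\|_r+\|g\|_{L^\infty}\|f\|_r .
\end{equation}
For $r_1<r_2$ and $0<\lambda<1$,
\[
\|f\|_{(1-\lambda)r_1+\lambda r_2}\lesssim\|f\|_{\dot B^{r_1}_{2,\infty}}^{1-\lambda}\|f\|_{\dot B^{r_2}_{2,\infty}}^{\lambda}.
\]
If $U$ and $U'$ are small in $X$, then $\|\psi(U)\|_r\lesssim\|U\|_r$ for $r>0$, and
\[
\|\psi(U)-\psi(U')\|_Z\lesssim\|U-U'\|_Z,\qquad\|\psi(U)-\psi(U')\|_X\lesssim\|U-U'\|_X .
\]
\end{lemma}

For $Z=\dot B^{-s}_{2,\infty}$, the first inequality of \eqref{prod} follows by duality from the second with $r=s$. The difference estimates follow from \eqref{prod} by writing $\psi(U)-\psi(U')=(\psi'(0)+\psi_1(U,U'))(U-U')$ with $\psi_1(0,0)=0$.

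\begin{lemma}\label{commutator}
One has
\begin{equation}\label{com1}
\begin{aligned}
\sum_k2^{k(s-1)}\|[f,\dot\Delta_k]\nabla g\|&\lesssim\|f\|_{s+1}\|g\|_{s-1},\\
\Big(\sum_k\|[f,\dot\Delta_k]\nabla g\|^2\Big)^{1/2}&\lesssim\|f\|_{s+1}\|g\|,
\end{aligned}
\end{equation}
and, for $r\ge s+1$,
\begin{equation}\label{com2}
\sum_k2^{kr}\|[f,\dot\Delta_k]\nabla g\|\lesssim\|\nabla f\|_{L^\infty}\|g\|_r+\|\nabla g\|_{L^\infty}\|f\|_r .
\end{equation}
\end{lemma}

\begin{lemma}[Div--curl products]\label{divcurl}
Let $\Pi(f,g)$ be either $\PP(f\nabla g)$ for scalar functions, or $\QQ(f\cdot\nabla g)$ for vector fields with $\dv g=0$. Then, for $r\ge s+1$,
\begin{gather*}
\|\Pi(f,g)\|_Z\lesssim\min\big\{\|f\|_Z\|g\|_{s+1},\ \|g\|_Z\|f\|_{s+1}\big\},\qquad\|\Pi(f,g)\|_{s-1}\lesssim\|f\|_s\|g\|_s,\\
\|\Pi(f,g)\|_r\lesssim\|f\|_{s+1}\|g\|_r+\|g\|_{s+1}\|f\|_r .
\end{gather*}
\end{lemma}

\begin{proof}
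The derivative can be moved from $g$ to $f$, because
\[
\PP(f\nabla g)=-\PP(g\nabla f),\qquad\QQ(f\cdot\nabla g)=\QQ(g\cdot\nabla f-g\dv f).
\]
The first line of estimates then follows from \eqref{prod}. For the last estimate, the curl of $\PP(f\nabla g)$ is $\nabla f\wedge\nabla g$, and the divergence of $\QQ(f\cdot\nabla g)$ is $\sum_{i,l}\partial_if^l\partial_lg^i$. Hence $\|\Pi(f,g)\|_r\lesssim\|\nabla f\otimes\nabla g\|_{r-1}$, and \eqref{prod} applies again.
\end{proof}

\end{document}
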